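\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\Re}{\mathrm{Re\,}}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Harmonic measure and SLE: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to give a short proof of the theorem of Beliaev and Smirnov \cite{BS} on the average integral means spectrum of whole-plane SLE, for all $\kappa>0$ and all real moments. An explicit martingale reduces the theorem to a bound on one exit time, and this bound is obtained from a difference of two monomials. No special functions appear, and the only probabilistic tools are It\^o's formula, Girsanov's theorem and optional stopping. Below the linear phase the argument also gives the integral means up to constant factors.

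\subsection{Integral means spectrum}

Let $F$ be a random conformal map of $\D_-=\{|z|>1\}$ which fixes infinity. Its \emph{average integral means spectrum} is
$$
\bar\beta(t)=\limsup_{r\to1+}\frac{\log I(t,r)}{-\log(r-1)},\qquad
I(t,r)=\int_{-\pi}^{\pi}\E|F'(re^{i\theta})|^t\,d\theta .
$$
When the upper limit is a limit, we call it the \emph{exponent} of $I$, and we use the same word for other functions of $r$.

For SLE the spectrum of the bulk was predicted by Duplantier \cite{Du}, and that of the tip by Hastings \cite{Ha}. Beliaev and Smirnov \cite{BS} derived a singular parabolic equation for $\E|F'|^t$. They solved its restriction to the unit circle by hypergeometric functions and turned the solution into sub- and supersolutions by means of logarithmic factors. This requires the hypergeometric solution to be positive. It was later observed \cite{LY,DNNZ} that the argument is incomplete: positivity fails for sufficiently negative $t$. Beliaev, Duplantier and Zinsmeister \cite{BDZ} closed the gap by tracking the sign changes and mixing in a second solution. As far as we know, \cite{BS} together with \cite{BDZ} is the simplest complete proof available so far. Almost sure spectra, which we do not discuss, were found in \cite{JVL,GMS}.

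\subsection{Schramm-Loewner Evolution}

\begin{definition}
Let $\zeta_u$, $u\in\R$, be a two-sided Brownian motion on the unit circle with speed $\sqrt\kappa$. The \emph{whole-plane $SLE_\kappa$} is the family of conformal maps $g_u:\C\setminus K_u\to\D_-$, where $K_u\ni0$ are increasing compact sets, such that
$$
\partial_u g_u(z)=g_u(z)\frac{\zeta_u+g_u(z)}{\zeta_u-g_u(z)},\qquad
\lim_{u\to-\infty}e^ug_u(z)=z\quad(z\ne0).
$$
\end{definition}

See \cite[Chapter 4]{La05} for the construction. From now on $F(z)=g_0^{-1}(\zeta_0z)/\zeta_0$; the rotation makes $z=1$ correspond to the tip of the curve. For $s\ge0$ put $f_s(z)=g_{-s}(\zeta_0F(z))/\zeta_0$ and $\xi_s=\zeta_{-s}/\zeta_0=e^{i\sqrt\kappa B_s}$, so that $B$ is a standard Brownian motion. The definition gives
\begin{equation}\label{eq:flow}
\partial_sf_s=f_s\,\frac{f_s+\xi_s}{f_s-\xi_s},\qquad f_0(z)=z,\qquad
F=\lim_{s\to\infty}e^{-s}f_s .
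\end{equation}

We work with the following functions of $z\in\D_-$:
$$
x=|1-1/z|^2,\qquad y=1-|z|^{-2},\qquad v=X+iY=\frac1{z-1}.
$$
They satisfy
\begin{equation}\label{eq:xy}
1+2X=\frac yx,\qquad x|v|^2=1-y,\qquad y\le2\sqrt x\le4 .
\end{equation}
A subscript $s$ means that the function is evaluated at $z_s=f_s(z)/\xi_s$. By \eqref{eq:flow} we have $\partial_s\log|z_s|=1+2X_s$ and
\begin{equation}\label{eq:ode}
\partial_s\log(e^{-s}f_s)=2v_s,\qquad
\partial_s\log(e^{-s}f_s')=-2v_s^2,\qquad
\partial_s\log y_s=2|v_s|^2 .
\end{equation}
For $0<\delta\le1/2$ let $T_\delta=\inf\{s:y_s\ge\delta\}$. We write $\asymp$ for two-sided bounds up to positive constants. Unless stated otherwise, constants may depend on $\kappa$, $t$ and auxiliary parameters such as $\delta$, but not on $z$ or on the sample of $B$.

\begin{lemma}\label{lem:det}
The quantities $T_\delta$ and $\int_0^\infty(|v_s|+|v_s|^2)\,ds$ have deterministic bounds depending only on $|z|$ and $\delta$. Moreover $|F'(z)|\le1/y$, and
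\begin{equation}\label{eq:FT}
|F(z)|\asymp e^{-T_\delta}\qquad\text{for } y\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Since $1+2X=y/x\ge(|z|-1)/(|z|+1)$, the modulus $|z_s|$ increases and $|z_s|\ge|z|e^{cs}$ with $c=(|z|-1)/(|z|+1)$. Hence $|v_s|\le e^{-cs}/(|z|-1)$. This proves the first claim, and by \eqref{eq:ode} it shows that the limit in \eqref{eq:flow} is locally uniform. Integrating $-2\Re v_s^2\le2|v_s|^2$ over $s\ge 0$ we get $|F'|\le1/y$. Finally, with $T=T_\delta$,
$$
\log|F(z)|=\log|z_T|-T+2\int_T^\infty X_s\,ds .
$$
Here $|z_T|=(1-\delta)^{-1/2}$, so the first claim, applied to the flow after time $T$, bounds the integral in terms of $\delta$.
\end{proof}

\subsection{Results and organization of the paper}

The hull has two special points, the tip and the origin. To remove both of them, or the tip alone, we put for $0<\eta<1$
\begin{align*}
I_\eta(t,r)&=\int_{\eta\le|\theta|\le\pi}\E\big[|F'(re^{i\theta})|^t;\ |F(re^{i\theta})|\ge\eta\big]\,d\theta,\\
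J_\eta(t,r)&=\int_{\eta\le|\theta|\le\pi}\E|F'(re^{i\theta})|^t\,d\theta .
\end{align*}
In analogy with \cite{GMS}, the \emph{spectrum of the bulk} is defined as $\bar\beta$ was, with $I_\eta$ in place of $I$, followed by the supremum over $\eta$. The phase transitions occur at
$$
t_1=-\frac{(4+\kappa)^2(8+\kappa)}{128}\ <\ t_2=-1-\frac{3\kappa}8\ <\ t_3=\frac{3(4+\kappa)^2}{32\kappa}.
$$

\begin{theorem}\label{th:main}
Let $\kappa>0$ and
$$
\beta(t)=-t+\frac{(4+\kappa)\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}\,\big)}{4\kappa}.
$$
\begin{enumerate}
\item[(a)] The exponent of $I(t,r)$ exists for every real $t$, and
$$
\bar\beta(t)=\begin{cases}
-t-1+\frac14\big(4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}\,\big),& t\le t_2,\\[2pt]
\beta(t),& t_2\le t\le t_3,\\[2pt]
t-\frac{(4+\kappa)^2}{16\kappa},& t\ge t_3 .
\end{cases}
$$
\item[(b)] The spectrum of the bulk is $\beta(t)$ for $t\le t_3$, and $t-(4+\kappa)^2/16\kappa$ for $t\ge t_3$.
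\item[(c)] For every $\eta$ the exponent of $J_\eta(t,r)$ exists. It is given by the formulas of (b) for $t\ge t_1$, and equals $-t-\frac12(1+\sqrt{1-2\kappa t})$ for $t\le t_1$.
\end{enumerate}
\end{theorem}

\begin{rem}
Parts (a) and (b) are the theorem of \cite{BS}. In the arXiv version of that paper the term $-1$ is missing from the first line of the final formula, although it is present in the proof. Also, the bulk is obtained there by removing the tip alone. With that reading the formulas of (b) hold only for $t\ge t_1$; this correction, which is part (c), is due to \cite{BDZ}. We prove the statement under both readings.
\end{rem}

\begin{rem}
The barriers of \cite{BS,BDZ} determine $I(t,r)$ up to logarithmic factors. For $t<t_3$ we determine it up to constants (Theorem \ref{th:sharp}). For $t\ge t_3$ we obtain the exponent only, as in \cite{BDZ}.
\end{rem}

Several ingredients come from earlier work. The identity \eqref{eq:key} with $\Phi=|z/F|^q$ is, after inversion, the closed formula for mixed moments of Duplantier, Ho, Le and Zinsmeister \cite{DHLZ}. The chordal version of the martingale behind it goes back to Rohde and Schramm \cite{RS}. Weighting by this martingale is Lawler's method \cite{La09}, used also in \cite{JVL,GMS}. The action of the generator on powers was computed in \cite{DNNZ,DHLZ}, and a pure power is added to a barrier in \cite{BDZ}. The convexity argument for $t\ge t_3$ is taken from \cite{BS,BDZ}. Our contribution is the reduction to an exit time and its estimate in Lemmas \ref{lem:exit} and \ref{lem:barrier}, which replace all the hypergeometric analysis. Everything we use is proved below.

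In Section \ref{s:spectrum} we introduce the martingale and prove parts (a) and (b). Part (c) is proved in Section \ref{s:tip}.

\section{Integral means spectrum of SLE}\label{s:spectrum}

\subsection{The martingale}

\begin{notation}
For $t\le t_3$ we set
$$
\gamma=\frac{4+\kappa-\sqrt{(4+\kappa)^2-8\kappa t}}{2\kappa},\qquad
q=\frac{2+\kappa}2\,\gamma,\qquad
\nu=\frac{4+\kappa}{2\kappa}-2\gamma,
$$
and $\psi=x^\gamma y^{-\beta}$, where $\beta=\beta(t)$. Then
\begin{equation}\label{eq:param}
(4+\kappa)\gamma-2t=\kappa\gamma^2=2\beta .
\end{equation}
The number $\gamma$ increases with $t$ and has the sign of $t$. At $t_1$, $t_2$, $t_3$ it equals $-(4+\kappa)/8$, $-1/2$, $(4+\kappa)/4\kappa$ respectively. In particular $\nu>0$ for $t<t_3$.
\end{notation}

\begin{lemma}\label{lem:mart}
For every $z\in\D_-$ there is a probability measure $\P^*$ such that
\begin{equation}\label{eq:key}
\E\big[|F'(z)|^t\,\Phi\big]=\psi(z)\,\E^*\big[|F(z)/z|^q\,\Phi\big]
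\end{equation}
for all random variables $\Phi\ge0$. Under $\P^*$ the process $z_s$ is a diffusion, and its generator $L$ acts on $h=x^ay^{-b}$, $a,b\in\R$, by
\begin{equation}\label{eq:L}
\frac{Lh}h=(2+\kappa)aX+(4+\kappa)aX^2-2\kappa a(\nu-a)Y^2-2b|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $\ell=-\log z_s$ satisfies $d\ell=i\sqrt\kappa\,dB-(1+2v_s)\,ds$. The first two derivatives of $\log(1-e^\ell)$ in $\ell$ are $-v$ and $-v-v^2$. Since $\log x=2\Re\log(1-e^\ell)$, It\^o's formula gives
\begin{equation}\label{eq:logx}
d\log x_s=\big[(2+\kappa)X_s+(4+\kappa)\Re v_s^2\big]\,ds+2\sqrt\kappa\,Y_s\,dB_s .
\end{equation}
Consider
$$
M_s=|e^{-s}f_s'(z)|^t\,|e^{-s}f_s(z)/z|^{-q}\,\psi(z_s).
$$
By \eqref{eq:ode}, \eqref{eq:logx} and \eqref{eq:param}, the drift of $\log M_s$ is
$$
\big((2+\kappa)\gamma-2q\big)X_s+\big((4+\kappa)\gamma-2t\big)\Re v_s^2-2\beta|v_s|^2=-2\kappa\gamma^2Y_s^2 .
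$$
Therefore $dM_s=2\gamma\sqrt\kappa\,Y_sM_s\,dB_s$. For fixed $z$ the process $M$ is bounded, by Lemma \ref{lem:det}. So it is a martingale with $M_0=\psi(z)$ and $M_\infty=|F'(z)|^t|F(z)/z|^{-q}$. Setting $d\P^*=(M_\infty/M_0)\,d\P$ we obtain \eqref{eq:key}.

By Girsanov's theorem, under $\P^*$ the process $B$ has drift $2\gamma\sqrt\kappa\,Y_s$. Thus the drift in \eqref{eq:logx} becomes $(2+\kappa)X_s+(4+\kappa)X_s^2-2\kappa\nu Y_s^2$. Together with $d\log y_s=2|v_s|^2ds$ and It\^o's formula this gives \eqref{eq:L}.
\end{proof}

\subsection{Computation of the spectrum}

By \eqref{eq:key} and \eqref{eq:FT}, the ratio $\E|F'|^t/\psi$ is comparable to $\E^*e^{-qT_\delta}$. So we need to know that under $\P^*$ the point $z_s$ leaves the vicinity of the unit circle quickly, however close to the circle it starts. This is the content of the next lemma, whose proof is postponed to the end of the section.

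\begin{definition}
Let $\lambda\ge0$. A pair $(a,b)$ is \emph{$\lambda$-admissible} if $0\le b<2a$ and
$$
A:=2b+2\kappa a(\nu-a)>0,\qquad D:=\kappa a+2b-4\lambda>0 .
$$
\end{definition}

\begin{lemma}\label{lem:exit}
Let $t<t_3$.
\begin{enumerate}
\item[(i)] There is $C$ such that $\E^*T_{1/2}\le C$ for all $z$ with $y\le1/2$.
\item[(ii)] If $(a,b)$ is $\lambda$-admissible, then there are $\delta$ and $C$ such that
$$
\E^*e^{\lambda T_\delta}\le C(1+x^ay^{-b})\qquad\text{for all $z$ with } y\le\delta .
$$
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:sharp}
Let $t<t_3$. For $r$ close to $1$ we have $I_\eta(t,r)\asymp(r-1)^{-\beta}$ for every sufficiently small $\eta$, and
\begin{equation}\label{eq:sharp}
I(t,r)\asymp\begin{cases}
(r-1)^{-\beta},& t_2<t<t_3,\\
(r-1)^{-\beta}\,|\log(r-1)|,& t=t_2,\\
(r-1)^{-\beta+2\gamma+1},& t<t_2 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
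For $z=re^{i\theta}$ with $|\theta|\le\pi$ and $r$ close to $1$ we have $y\asymp r-1$ and $x\asymp(r-1)^2+\theta^2$. Hence $\int\psi\,d\theta$ is comparable to the right-hand side of \eqref{eq:sharp}.

By \eqref{eq:FT}, Lemma \ref{lem:exit}(i) and Markov's inequality, $\P^*(|F(z)|\ge\eta)\ge1/2$ for all sufficiently small $\eta$, uniformly in $z$. By \eqref{eq:FT} again, $|F(z)|$ is bounded above, so $|F(z)/z|^q\asymp1$ on this event. Thus \eqref{eq:key} gives
\begin{equation}\label{eq:bulk}
\E\big[|F'(z)|^t;\ |F(z)|\ge\eta\big]\asymp\psi(z).
\end{equation}
This proves the claim about $I_\eta$ and the lower bound in \eqref{eq:sharp}.

If $t\ge0$, then $q\ge0$, so $|F(z)/z|^q$ is bounded and $\E|F'|^t\le C\psi$. This is the upper bound for $t\ge0$.

Let $t<0$ and $\lambda=-q>0$. By \eqref{eq:key}, \eqref{eq:FT} and Lemma \ref{lem:exit}(ii), every $\lambda$-admissible pair gives
\begin{equation}\label{eq:upper}
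\E|F'(z)|^t\le C\big(\psi+x^{\gamma+a}y^{-\beta-b}\big).
\end{equation}
We take $a=\nu-1/4$ and $b=\max(0,-2\gamma-1)$. Then $a>-2\gamma>b$ and $A>0$. From the identity
\begin{equation}\label{eq:gap}
\kappa\nu-4\lambda=2+\kappa/2+4\gamma
\end{equation}
we get $D=\kappa/4+2(b+2\gamma+1)>0$, so the pair is admissible. Since $\gamma+a>0$, the last term in \eqref{eq:upper} is $O((r-1)^{-\beta-b})$. In each of the three cases this is at most a constant times the right-hand side of \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a),(b)]
For $t<t_3$ both claims follow from Theorem \ref{th:sharp}, because $\beta-2\gamma-1=-t-1+\kappa\gamma/2$.

Let $t\ge t_3$ and $0<t'<t''<t_3$. Since $|F'|\le1/y$, we have
$$
I_\eta(t,r)\le I(t,r)\le y^{-(t-t'')}I(t'',r),
$$
so the upper limits in question are at most $\beta(t'')+t-t''$. On the other hand, $\log I_\eta(t,r)$ is convex in $t$ by H\"older's inequality. Taking $\eta$ small enough for Theorem \ref{th:sharp} to apply at $t'$ and $t''$, we get
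$$
\liminf_{r\to1+}\frac{\log I_\eta(t,r)}{-\log(r-1)}\ge\beta(t'')+(t-t'')\,\frac{\beta(t'')-\beta(t')}{t''-t'} .
$$
By \eqref{eq:param}, $d\beta/dt=2\kappa\gamma/(4+\kappa-2\kappa\gamma)$, which equals $1$ at $t_3$. As $t',t''\to t_3$, both bounds tend to $\beta(t_3)+t-t_3=t-(4+\kappa)^2/16\kappa$.
\end{proof}

It remains to prove Lemma \ref{lem:exit}. Both of its parts come from the following barrier.

\begin{lemma}\label{lem:barrier}
Let $(a,b)$ be $\lambda$-admissible. There are $c,K>0$ such that the function $W=x^ay^{-b}-Ky^{2a-b}$ satisfies
$$
(L+\lambda)W\le-c\,x^{a-1}y^{-b}\qquad\text{for } y\le1/2 .
$$
\end{lemma}

\begin{proof}
Put $h=x^ay^{-b}$, $m=2a-b>0$ and $\sigma=y/\sqrt x$. By \eqref{eq:xy} we have $\sigma\le2$, $y\le2\sigma$ and $X=(y-x)/2x$. Hence
$$
xX=-\frac x2+O(\sigma),\qquad xX^2=\frac x4+O(\sigma),\qquad x|v|^2=1+O(\sigma),
$$
and so $xY^2=1-x/4+O(\sigma)$. Substituting in \eqref{eq:L} we find
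$$
\frac{x(L+\lambda)h}h=-\Big(1-\frac x4\Big)A-\frac x4\,D+O(\sigma)\le-2c+K_0\sigma,
$$
where $2c=\min(A,D)$; here we used $0<x\le4$. If $\sigma\le c/K_0$, the right-hand side is at most $-c$. Otherwise $x\le(K_0/c)^2y^2$, and then $h=O(y^m)$. In both cases
$$
x(L+\lambda)h\le-ch+K_1y^m
$$
for some $K_1>0$. By \eqref{eq:L} and \eqref{eq:xy}, for $y\le1/2$ we also have
$$
x(L+\lambda)y^m=\big(2m(1-y)+\lambda x\big)y^m\ge my^m .
$$
So we can take $K=K_1/m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
For fixed $z$ the times $T_\delta$ are bounded, and up to time $T_\delta$ the process $z_s$ stays in a compact subset of $\D_-$. This justifies optional stopping below.

(i) Fix $0<a_0<\min(\nu,1)$. The pair $(a_0,0)$ is $0$-admissible, and its barrier is bounded. Adding a constant to the barrier, we obtain a function $V$ such that
$$
1\le V\le C_0,\qquad LV\le-c_0x^{a_0-1}\le-c_0/4\qquad\text{for } y\le1/2 .
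$$
Then $V(z_s)+c_0s/4$ is a $\P^*$-supermartingale up to time $T_{1/2}$, and therefore $\E^*T_{1/2}\le4C_0/c_0$.

(ii) Let $W$ be the barrier of $(a,b)$ and put $U=V+NW$ with $N>0$. Since $y^{-b}\ge1$,
$$
(L+\lambda)U\le\lambda C_0-c_0x^{a_0-1}-Nc\,x^{a-1}\qquad\text{for } y\le1/2 .
$$
As $a_0<1$, the second term outweighs the first for $x$ smaller than some $x_0>0$. For $x_0\le x\le4$ the third term does so, once $N$ is large. Fix such an $N$, and choose $\delta\le1/2$ with $NK\delta^{2a-b}\le1/2$. Then $U\ge1/2$ for $y\le\delta$, and $e^{\lambda s}U(z_s)$ is a $\P^*$-supermartingale up to time $T_\delta$. Hence
$$
\tfrac12\,\E^*e^{\lambda T_\delta}\le U(z)\le C_0+Nx^ay^{-b}. \qedhere
$$
\end{proof}

\section{Removing the tip alone}\label{s:tip}

Part (c) of Theorem \ref{th:main} follows by choosing the pair $(a,b)$ in \eqref{eq:upper} optimally. For $t<0$ we keep the notation $\lambda=-q$. By \eqref{eq:gap}, $\kappa\nu>4\lambda$ exactly when $t>t_1$.

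\begin{proof}[Proof of Theorem \ref{th:main}(c)]
If $t_1<t<0$, then any pair $(a,0)$ with $4\lambda/\kappa<a<\nu$ is admissible, and \eqref{eq:upper} gives $\E|F'|^t\le C\psi$. For $0\le t<t_3$ we already know this bound. In view of \eqref{eq:bulk},
$$
\E|F'(z)|^t\asymp\psi(z)\qquad\text{for } t_1<t<t_3 .
$$
So $J_\eta$ has exponent $\beta$ in this range. For $t\ge t_3$ the convexity argument above applies to $J_\eta$, for any fixed $\eta$.

Let $t\le t_1$. We solve $A=D=0$, that is, $b=\kappa a(a-\nu)$ and $\kappa a+2b=4\lambda$. The solution with $a>0$ is
$$
a=\frac{1+\sqrt{1-2\kappa t}}\kappa-\gamma,\qquad
b=-\beta-t-\frac{1+\sqrt{1-2\kappa t}}2 .
$$
Since $\kappa\nu\le4\lambda$, we have $a\ge\nu$ and $0\le2b\le4\lambda-\kappa\nu<2\nu\le2a$. We have to show that $J_\eta$ has exponent $\beta+b$. For small $\epsilon>0$ the pair $(a,b+\epsilon)$ is admissible, so the upper bound follows from \eqref{eq:upper}.

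For the lower bound put $h=x^ay^{-b}$. As $A=0$, the terms with $Y^2$ in \eqref{eq:L} cancel, and
$$
\frac{(L+\lambda)h}h=\big((4+\kappa)a-2b\big)X^2+(2+\kappa)aX+\lambda .
$$
This is a convex function of $X$ whose value at $X=-1/2$ is $-D/4=0$. So it is at least $-k(1+2X)$ for some constant $k$. Since $\partial_s\log|z_s|=1+2X_s$, the process $e^{\lambda s}|z_s|^kh(z_s)$ is a $\P^*$-submartingale up to time $T_{1/2}$. At that time $|z_s|^kh(z_s)$ is bounded by a constant, so $\E^*e^{\lambda T_{1/2}}\ge c\,h(z)$. By \eqref{eq:key} and \eqref{eq:FT} we conclude that $\E|F'(z)|^t\ge c\,x^{\gamma+a}y^{-\beta-b}$, which gives the lower bound.
\end{proof}

\end{document}
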